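# The longest boundary of a univalent rational image of the disc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L_n$ be the supremum of $\int_{\mathbb T}|R'|\,dm$ over rational functions $R$ of degree at most $n$ that map the unit disc univalently into itself. It was known that $\alpha\sqrt n\le L_n\le 6\pi\sqrt n$ for some $\alpha>0$. We prove that $|L_n-\sqrt{\delta n}|\le\delta$ for every $n$, where $\delta=\pi/\sqrt{12}$ is the density of the hexagonal circle packing. The main step is a sharp inequality for unions of overlapping discs of arbitrary radii.

## 1. Introduction

Let $\mathcal{RU}_n$ be the class of rational functions of degree at most $n$ that have no poles in $\overline{\mathbb D}$ and are univalent in $\mathbb D$. Put
$$
\ell(R)=\frac1{2\pi}\int_{\mathbb T}|R'(\zeta)|\,|d\zeta|,\qquad
L_n=\sup\{\ell(R):R\in\mathcal{RU}_n,\ \|R\|_{\infty,\mathbb T}\le1\}.
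$$

**Previous results.** Baranov and Fedorovskiy [1] studied the exponent $\gamma_0=\limsup\log L_n/\log n$. They proved that $B_b(1)\le\gamma_0\le1/2$, where $B_b$ is the integral means spectrum of bounded univalent functions. Their upper bound is $L_n\le6\pi\sqrt n$, which up to the constant also follows from a theorem of Dyn'kin [3]. Belov, Borichev and Fedorovskiy [2, Theorem 2] then showed that
$$
\alpha\sqrt n\le L_n\le6\pi\sqrt n
$$
with an unspecified absolute constant $\alpha>0$, so that $\gamma_0=1/2$. These are the best previous bounds known to me.

**New results.** We determine $L_n$, for every $n$, up to an additive error smaller than $1$. Throughout,
$$
\delta=\pi/\sqrt{12}=0.90689\ldots
$$

**Theorem 1.** *For every $n\ge1$,*
$$
\sqrt{\delta n}-\delta\;\le\;L_n\;\le\;\sqrt{\delta n}+\delta .
$$
*In particular, $L_n/\sqrt n$ converges to $\sqrt{\pi/\sqrt{12}}=0.95231\ldots$*

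The target disc can be replaced by a general domain. Write $|X|$ for the area of $X$ and $X_{[s]}$ for its closed $s$-neighbourhood.

**Theorem 2.** (a) *For all $R\in\mathcal{RU}_n$ and $t>0$,*
$$
\ell(R)\le\frac{nt}2+\frac{\delta}{2\pi t}\,\bigl|R(\mathbb D)_{[t/2]}\bigr| .
$$
(b) *If $G$ is a bounded domain with $|\partial G|=0$, then, as $n\to\infty$,*
$$
\sup\{\ell(R):R\in\mathcal{RU}_n,\ R(\mathbb D)\subset G\}\sim\bigl(n|G|/\sqrt{12}\bigr)^{1/2}.
$$

The upper bounds come from the following geometric inequality.

**Theorem 3.** *Let $U$ be the union of finitely many distinct closed discs $D_i$ with radii $r_i\ge1/2$. Let $\theta_i$ be the angular measure of the part of $\partial D_i$ that lies in the interior of no other disc. Then*
$$
\sum_i\theta_i\,(r_i-\tfrac12)\le\delta\,|U_{[1/2]}| .
$$

Large pieces of the hexagonal packing of unit discs show that $\delta$ cannot be lowered. For non-overlapping discs, Theorem 3 is a variant of L. Fejes Tóth's classical bound for the sum of the radii of a packing [4]. That bound motivated the proof but is not used in it. The difficulty here is that the discs may overlap arbitrarily.

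Section 2 deduces the upper bounds from Theorem 3, which is proved in Section 3. Section 4 proves the lower bounds. Section 5 shows that the best constant in the area inequality of [1] is $1$ rather than $6$.

## 2. The upper bounds, assuming Theorem 3

Call $R\in\mathcal{RU}_n$ *regular* if it is injective on $\overline{\mathbb D}$ and $R'\ne0$ there. Then $\Omega=R(\mathbb D)$ is bounded by an analytic Jordan curve $\Gamma$.

The next lemma is the only place where the upper bound uses rationality. It is a form of Laguerre's theorem on polar derivatives. The same computation underlies the Erdős–Lax inequality and its rational version [5].

**Lemma 2.1.** *Let $R\in\mathcal{RU}_n$ be regular. There is a continuous function $\rho:\Gamma\to(0,\infty)$ such that $\int_\Gamma ds/\rho=2\pi n$ and, for each $z\in\Gamma$, the open disc of radius $\rho(z)$ tangent to $\Gamma$ at $z$ from the inside lies in $\Omega$.*

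*Proof.* Let $\zeta\in\mathbb T$. If $|a|\ge1$ and $a\neq\zeta$, then $\operatorname{Re}\frac{\zeta}{\zeta-a}\le\frac12$, with strict inequality when $|a|>1$. Write $R=P/Q$ in lowest terms. It follows that
$$
\beta(\zeta):=n-2\operatorname{Re}\frac{\zeta Q'(\zeta)}{Q(\zeta)}>0 .
$$
By the mean value property, $\beta$ has mean $n$ over $\mathbb T$.

Let $w\notin\Omega$ and $w\ne R(\zeta)$. The polynomial $p=P-wQ$ has degree at most $n$ and no zeros in $\mathbb D$, so $\operatorname{Re}(\zeta p'(\zeta)/p(\zeta))\le n/2$. Therefore
$$
\operatorname{Re}\frac{\zeta R'(\zeta)}{R(\zeta)-w}\le\frac{\beta(\zeta)}2 .
$$
With $v=\zeta R'(\zeta)/\beta(\zeta)$, this says that $|R(\zeta)-v-w|\ge|v|$. So the open disc with centre $R(\zeta)-v$ and radius $|v|$ lies in $\Omega$. The vector $v$ is an outer normal to $\Gamma$. Put $\rho(R(\zeta))=|v|$. Then $ds/\rho=\beta\,|d\zeta|$. ∎

**Lemma 2.2.** *In this setting, $\displaystyle\int_\Gamma\Bigl(1-\frac1{2\rho}\Bigr)ds\le\delta\,|\Omega_{[1/2]}|$.*

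*Proof.* It suffices to prove this with $\rho$ multiplied by an arbitrary positive constant less than $1$. We may thus assume that the closed tangent disc $D_z$ of radius $\rho(z)$ meets $\Gamma$ only at $z$.

Put $\omega=1-1/(2\rho)$, fix $\eta>0$, and let $\Gamma'=\{\omega\ge\eta\}$. Let $Z\subset\Gamma'$ be a finite $\varepsilon$-net, and let $U=\bigcup_{z\in Z}D_z$. For $p\in\Gamma'$, let $q(p)$ be the first point of $U$ on the inner normal from $p$. As $\varepsilon\to0$, we have $q(p)-p\to0$ uniformly. The point $q(p)$ lies in the interior of no disc and on some circle $\partial D_{z(p)}$. Since $D_z\cap\Gamma=\{z\}$, compactness gives $z(p)-p\to0$ uniformly. Hence $\omega(p)\le(1+o(1))\,\omega(z(p))$.

The nearest-point projection onto $\Gamma$ sends $q(p)$ to $p$. In a collar of width $o(1)$ it increases lengths by a factor of at most $1+o(1)$. So the set $\{p:z(p)=z\}$ has outer length at most $(1+o(1))\rho(z)\theta_z$, with $\theta_z$ as in Theorem 3. That theorem gives
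$$
\int_{\Gamma'}\omega\,ds\le(1+o(1))\sum_{z\in Z}\theta_z\bigl(\rho(z)-\tfrac12\bigr)\le(1+o(1))\,\delta\,|\Omega_{[1/2]}| .
$$
Let $\varepsilon\to0$ and then $\eta\to0$. ∎

For regular $R$, the two lemmas give $2\pi\ell(R)-\pi n\le\delta|\Omega_{[1/2]}|$. For general $R\in\mathcal{RU}_n$, apply this to $R(s\zeta)/t$ and let $s\uparrow1$. This proves Theorem 2(a).

Taking $t=(\delta|G|/\pi n)^{1/2}$ gives the upper bound in Theorem 2(b), because $|G_{[t/2]}|\to|G|$.

If $R(\mathbb D)\subset\mathbb D$, then $|R(\mathbb D)_{[t/2]}|\le\pi(1+t/2)^2$. Therefore
$$
\ell(R)\le\min_{t>0}\Bigl[\frac\delta2+\frac{\delta}{2t}+\frac t2\Bigl(n+\frac\delta4\Bigr)\Bigr]
=\frac\delta2+\sqrt{\delta n+\frac{\delta^2}4}\le\sqrt{\delta n}+\delta .
$$
This is the upper bound in Theorem 1.

## 3. Proof of Theorem 3

We bound the difference between the two sides from below by an integral over the graph of points that have two or more nearest discs. We then estimate this integral by following the graph in the direction of increasing distance from $U$.

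We use the constants
$$
c=\frac1\delta=1.102657\ldots,\qquad m=c^2-c=0.113196\ldots,\qquad M=\frac{\pi m}2=0.177808\ldots
$$

### 3.1. The graph

Let $z_i$ be the centre of $D_i$, and put
$$
h_i(x)=|x-z_i|,\qquad N_i(x)=\frac{x-z_i}{h_i(x)},\qquad u_i=h_i-r_i,\qquad u=\min_i u_i .
$$
Discarding a disc contained in another disc changes neither side of the inequality. So assume $|r_i-r_j|<|z_i-z_j|$ for $i\neq j$.

Both sides are continuous in the radii. After an arbitrarily small increase of the radii, we may therefore assume the following, since these conditions exclude only a null set of radii.

* No four of the $u_i$ agree at a point.
* Where three of them agree, their value is neither $0$ nor $1/2$, and the point is not collinear with two of the three centres.
* None of the numbers $(|z_i-z_j|-r_i-r_j)/2$ equals $0$ or $1/2$.

The curve $u_i=u_j$ is a line or a branch of a hyperbola, and $N_i\ne N_j$ on it. Write the angle between $N_i$ and $N_j$ as $\pi-2\phi$, with $0\le\phi<\pi/2$. Then $\phi=0$ exactly at the *apex*, where the curve crosses $[z_i,z_j]$.

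Orient both halves of the curve away from the apex, and let $\tau$ be arc length. The unit tangent bisects $N_i$ and $N_j$. Each of these two vectors turns towards the other, with $|d\arg N_i|=\cos\phi\,d\tau/h_i$. Let $h$ be the harmonic mean of $h_i$ and $h_j$. Where $u=u_i=u_j$, we obtain
$$
du=\sin\phi\,d\tau,\qquad d\phi=\frac{\cos\phi}{h}\,d\tau,\qquad \Bigl|\frac{N_i+N_j}2\Bigr|=\sin\phi. \tag{1}
$$

Let $\mathcal G$ be the set of points with $0\le u\le1/2$ at which the minimum defining $u$ is attained at least twice. Cut $\mathcal G$ at apexes and triple points. This gives finitely many oriented *edges*.

At a triple point, $N_i,N_j,N_k$ divide the unit circle into three arcs, none of length $\pi$. Consider the arc between $N_i$ and $N_j$ that does not contain $N_k$. Let $\psi$ be its length and $v$ its midpoint. Linearizing $u_i,u_j,u_k$ shows that exactly one edge between $i$ and $j$ is attached to the point, and that it extends from the point in the direction $-v$. The derivative of $u$ in that direction is $-\cos(\psi/2)$. So the edge is incoming, with $\psi=\pi-2\phi$, if $\psi<\pi$. It is outgoing, with $\psi=\pi+2\phi$, if $\psi>\pi$.

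Since the three arcs have total length $2\pi$, the endpoints of edges are of four kinds.

* A **source** is either a *corner*, where $u=0$, or an apex, where $\phi=0$. An apex counts as two sources, one for each outgoing edge.
* A **merge** has two incoming edges, with values $\phi_1,\phi_2$, and one outgoing edge, with value $\phi_1+\phi_2-\pi/2>0$.
* A **sink** has three incoming edges, with $\phi_1+\phi_2+\phi_3=\pi/2$.
* An **exit** has $u=1/2$ and one incoming edge.

There are no directed cycles, because $u$ increases strictly along edges.

### 3.2. Accounting for the area

By the triangle inequality, each ray from $z_i$ meets the cell $\{u=u_i\}$ in an initial segment. Only the far endpoint of this segment, if it has one, belongs to another cell. Call the direction of the ray *free* if the segment reaches the level $u=0$. The free directions have measure $\theta_i$.

Stop each free ray at the end of its segment or at the level $u=1/2$, whichever comes first. The stopped rays sweep out subsets of $U_{[1/2]}$ that are disjoint up to null sets. Their areas are $\frac12\int_{\rm free}h_i^2\,d\theta$, where $h_i$ is evaluated at the stopping point.

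To a corner $p\in\partial D_i\cap\partial D_j$ we also assign the triangle $z_ipz_j$. Its area is $\frac12r_ir_j\sin2\phi\ge\frac18\sin2\phi$.

These triangles are disjoint from each other and from the swept sets, up to null sets. To see this, let $W$ be the complement of the union of the open discs. For $y\in[z_i,z_j]$, the open disc with centre $y$ and radius $|y-p|$ misses $W$, because $|x-y|^2-|p-y|^2$ is affine in $y$. So every interior point of the triangle has $p$ as its unique nearest point in $W$. On the other hand, an interior point of a free radius of $D_i$ has the end of that radius as its unique nearest point in $W$.

Now use the identity
$$
h_i^2-c(2r_i-1)=(h_i-c)^2+2cu-m .
$$
This quantity is positive when $u=1/2$, so rays stopped at that level may be discarded. The other rays end on $\mathcal G$, two at each interior point of an edge. By (1) and the inequality between the arithmetic and harmonic means,
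$$
\frac12\Bigl[\frac{(h_i-c)^2}{h_i}+\frac{(h_j-c)^2}{h_j}\Bigr]\cos\phi\,d\tau\ge(h-c)^2\,d\phi .
$$
Put
$$
e=(h-c)^2+2cu\ge0 .
$$
We have shown that
$$
|U_{[1/2]}|-c\sum_i\theta_i(r_i-\tfrac12)\ \ge\ \sum_{\rm sources}\tfrac18\sin2\phi+\sum_{\rm edges}\int(e-m)\,d\phi . \tag{2}
$$

Define a quantity $E$ on the edges recursively:

* at a source, $E=g(\phi):=\frac18\sin2\phi+m\phi$;
* along an edge, $dE=e\,d\phi$;
* at a merge with incoming values $E_1,E_2$, the outgoing value is $E_1+E_2-M$.

Then $E-m\phi$ is additive at merges. So the right side of (2) is the sum of $E-m\phi$ over all edge ends at sinks and exits. It remains to prove that
$$
E_1+E_2+E_3\ge M\ \text{ at each sink},\qquad E\ge m\phi\ \text{ at each exit}. \tag{3}
$$

### 3.3. Main paths and a first estimate

At each merge, call the incoming edge with the larger value of $\phi$ the *side edge*, breaking ties arbitrarily. Its value exceeds $\pi/4$.

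Let $x$ be the terminal end of an edge. Go backwards from $x$, never entering a side edge at a merge, until a source is reached. The resulting path, traversed forwards, is the *main path* of $x$. We use the following notation on it.

* $\tau$ is arc length from the source.
* $\phi_0$ is the initial value of $\phi$, and $\Phi$ is the largest value of $\phi$.
* $d\alpha=\cos\phi\,d\tau/h$. Thus $d\phi=d\alpha$ along edges, and
$$
d\tau=h\sec\phi\,d\alpha,\qquad du=h\tan\phi\,d\alpha. \tag{4}
$$
* At the $j$-th merge, $\phi$ drops by $\nu_j=\pi/2-\phi(x_j)$, where $x_j$ is the terminal end of the side edge. We put $\nu=\sum_j\nu_j$.

By the definition of $E$,
$$
E(x)=g(\phi_0)+\int e\,d\alpha+\sum_j\bigl(E(x_j)-M\bigr). \tag{5}
$$
Also, by concavity of the sine,
$$
g(\phi)\ge\Bigl(\frac1{2\pi}+m\Bigr)\phi\ge0.272\,\phi\qquad(0\le\phi\le\pi/4). \tag{6}
$$

**Lemma 3.1.** *If $\phi_0\le\Psi\le\min(\Phi,0.77)$, then*
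$$
g(\phi_0)+\int e\,d\alpha\ \ge\ \frac{c^2}3\Psi^3+(0.272-0.456\,\Psi^2)\,\phi_0\ \ge\ \frac{c^2}3\Psi^3 .
$$

*Proof.* For $t\in[\phi_0,\Psi]$, let $h(t)$ and $u(t)$ be the values at the first point of the path where $\phi=t$. These points fill finitely many subarcs, on which $d\alpha=dt$. By (4), $u(t)\ge\int_{\phi_0}^th(s)\tan s\,ds$. Put $k(t)=(\Psi-t)\tan t$. Fubini's theorem and completion of the square give
$$
\int e\,d\alpha\ge\int_{\phi_0}^\Psi\bigl[(h-c)^2+2chk\bigr]dt\ge c^2\int_{\phi_0}^\Psi(2k-k^2)\,dt .
$$
We have $2k-k^2=(\Psi-t)^2-\frac{d}{dt}\bigl[(\Psi-t)^2\tan t\bigr]$. So the last integral equals
$$
\frac{(\Psi-\phi_0)^3}3+(\Psi-\phi_0)^2\tan\phi_0
\ \ge\ \frac{\Psi^3}3-\phi_0^2\Bigl(\Psi-\frac23\phi_0\Bigr)
\ \ge\ \frac{\Psi^3}3-\frac38\Psi^2\phi_0 .
$$
Now use (6), $\frac38c^2<0.456$ and $0.456\cdot0.77^2<0.272$. ∎

Put $\sigma(\gamma)=\frac18\min(\gamma,0.01)$ for $\gamma\ge0$. This function is nondecreasing and subadditive.

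**Lemma 3.2.** *If $\Phi\ge0.77$, then $E(x)\ge M+\sigma(\pi/2-\phi(x))$.*

*Proof.* We use induction on the number of edges upstream of $x$. Since $\phi(x_j)>\pi/4>0.77$, the induction hypothesis gives $E(x_j)-M\ge\sigma(\nu_j)$.

If $\phi_0\le0.77$, then (5) and Lemma 3.1 give
$$
E(x)\ge\frac{c^2}3\,0.77^3>0.185>M+0.00125 .
$$

Otherwise $\gamma=\pi/2-\phi_0$ lies in $[0,0.81]$, and
$$
g(\phi_0)-M=\tfrac18\sin2\gamma-m\gamma\ge\sigma(\gamma).
$$
By concavity, it suffices to check this at $\gamma=0$, $0.01$ and $0.81$. The left side there is $0$, $0.00136\ldots$ and $0.033\ldots$ respectively. Now (5) gives $E(x)-M\ge\sigma(\gamma+\nu)$. Finally, $\gamma+\nu\ge\pi/2-\phi(x)$. ∎

Applying Lemma 3.2 to the side edges in (5), we get for every main path
$$
E(x)\ge g(\phi_0)+\int e\,d\alpha+\sigma(\nu)\ge0. \tag{7}
$$

### 3.4. A chord inequality

Lemma 3.1 alone would give a constant slightly larger than $\delta$. To close the gap, we use the fact that a disc keeps constraining the path after it has ceased to be a nearest disc.

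**Lemma 3.3.** *Along the edges of a main path,*
$$
w:=u-\tau\tan(\phi/2)\ \ge\ -\tfrac12\,\tau\,\nu\sec\Phi .
$$

*Proof.* By continuity, it suffices to consider a point $y_*$ interior to an edge, with values $\tau_*,u_*,\phi_*$. Let $y$ be an earlier point of the path, on an edge between the discs $i$ and $j$, with values $\tau,u,\phi,h$. Put $\Delta\tau=\tau_*-\tau$ and $\Delta u=u_*-u$.

The inequality $u_i(y_*)\ge u_*$ says that $|y_*-z_i|\ge h_i(y)+\Delta u$. Squaring gives
$$
\frac{|y_*-y|^2-(\Delta u)^2}{2h_i(y)}+N_i(y)\cdot(y_*-y)\ge\Delta u .
$$
Average this with the same inequality for $j$, and use (1) and $|y_*-y|\le\Delta\tau$. The result is
$$
\Delta u-\sin\phi\,\Delta\tau\le\frac{(\Delta\tau)^2-(\Delta u)^2}{2h}.
$$
In terms of the continuous function $q(\tau)=\Delta u/\Delta\tau\in[0,1)$, this reads
$$
\frac d{d\tau}\operatorname{artanh}q\le\frac1{2h}.
$$

Put $\vartheta=\operatorname{artanh}(\sin\phi)$. Along edges, $d\vartheta=\sec\phi\,d\phi=d\tau/h$. The drops of $\vartheta$ at merges total at most $\nu\sec\Phi$, and its initial value is nonnegative. Hence $\int_0^{\tau_*}d\tau/h\le\vartheta_*+\nu\sec\Phi$. Since $q(\tau)\to\sin\phi_*$ as $\tau\to\tau_*$, integration yields
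$$
\operatorname{artanh}q(0)\ge\tfrac12(\vartheta_*-\nu\sec\Phi).
$$
The function $\tanh$ is increasing and $1$-Lipschitz, and $\tanh(\vartheta_*/2)=\tan(\phi_*/2)$. Thus $u_*/\tau_*\ge q(0)\ge\tan(\phi_*/2)-\frac12\nu\sec\Phi$. ∎

### 3.5. The sharp estimate

Let $F(\phi)=c^2(\phi-\phi^2\cot\phi)$. Its Taylor coefficients are nonnegative, so it is convex on $[0,\pi/2]$. Its tangent line at $\pi/6$ is
$$
T(\phi)=\frac M3+\mu\Bigl(\phi-\frac\pi6\Bigr),\qquad \mu=c^2-2c+\frac43=0.343871\ldots
$$

**Lemma 3.4.** *If $\Phi<0.77$, then $E(x)\ge T(\Phi)$.*

*Proof.* **Step 1: reduction.** The function $\frac{c^2}3\Phi^3-T(\Phi)$ is convex for $\Phi\ge0$. Its minimum, attained at $\sqrt\mu/c=0.5318\ldots$, equals $-0.001135\ldots$. Its value at $0.58$ is $0.00041\ldots$.

So (7) and Lemma 3.1, with $\Psi=\Phi$, prove the claim in each of these cases:

* $\Phi\ge0.58$;
* $\nu\ge0.01$, since then $\sigma(\nu)=0.00125$;
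* $\Phi<0.58$ and $\phi_0\ge0.01$, since then $(0.272-0.456\,\Phi^2)\phi_0>0.00118$.

Assume from now on that
$$
\Phi<0.58,\qquad\nu<0.01,\qquad\phi_0<0.01 .
$$
Cut the path at the first point where $\phi=\Phi$. The shortened path is again a main path, and from now on $\nu$ and all integrals refer to it. By (7) and $F\ge T$, it suffices to show that
$$
S:=g(\phi_0)+\int e\,d\alpha+\frac\nu8-F(\Phi)\ge0 .
$$

At each merge, let $\phi$ run continuously down the interval over which it jumps, with $\tau$ and $u$ fixed. Write $d\nu=|d\phi|$ on these intervals. Then $d\phi=d\alpha-d\nu$ along the whole path, and $\int d\alpha=\Phi-\phi_0+\nu<0.59$.

**Step 2: an identity.** Put $a=c\,\Phi\cot\Phi$, so that $0.976<a<c$. Define
$$
B(\phi)=c\,\frac{\phi-\sin\phi}{\sin^2(\phi/2)},\qquad
\lambda(\phi)=B(\phi)\cot\frac\phi2,\qquad
A(\phi)=2a-2c\cos\phi-B(\phi)\sin\phi ,
$$
extended by continuity to $\phi=0$, where $B(0)=0$. Direct calculation gives
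$$
B'=2c-\lambda,\qquad A'=B,\qquad A+B\tan\frac\phi2=2a-2c\,\phi\cot\phi. \tag{8}
$$
Moreover,
$$
\phi-\sin\phi=2\int_0^\phi\sin^2\frac t2\,dt
\le2\sec\frac\phi2\int_0^\phi\sin^2\frac t2\cos\frac t2\,dt
=\frac43\sin^2\frac\phi2\tan\frac\phi2 .
$$
Hence
$$
0\le\lambda\le\tfrac43c,\qquad B'\ge\tfrac23c,\qquad B\ge\tfrac23c\,\phi. \tag{9}
$$

Consider the function
$$
V(\tau,u,\phi)=A(\phi)\tau+B(\phi)u+c^2\phi-a^2\tan\phi .
$$
By (8), with $w$ as in Lemma 3.3,
$$
V_\phi=B\tau+B'u+c^2-a^2\sec^2\phi=2cu-\lambda w+c^2-a^2\sec^2\phi .
$$
Along edges, (4) gives $dV=(2ah\sec\phi-2ch+V_\phi)\,d\alpha$. Equivalently,
$$
e\,d\alpha=dV+\bigl[(h-a\sec\phi)^2+\lambda w\bigr]d\alpha .
$$
At merges, $dV=-V_\phi\,d\nu$.

At the source we have $\tau=0$, and either $u=0$ or $\phi_0=0$. So the initial value of $V$ is at most $(c^2-a^2)\phi_0\le0.264\,\phi_0\le g(\phi_0)$. By (8) and the choice of $a$, the final value of $V$ is $F(\Phi)+B(\Phi)w_{\rm end}$.

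Define $\varepsilon\ge0$ by $\varepsilon^2=\int(h-a\sec\phi)^2d\alpha$. Integrating along the path gives
$$
S\ge\varepsilon^2+\frac\nu8+\int V_\phi\,d\nu+\Bigl(\int\lambda w\,d\alpha+B(\Phi)w_{\rm end}\Bigr). \tag{10}
$$

**Step 3: bounds for $\tau$ and $u$.** Since $\sec^2\phi<1.43$ and $1.43\cdot0.59<1$, the Cauchy–Schwarz inequality gives $\int|h-a\sec\phi|\sec\phi\,d\alpha\le\varepsilon$. Over any initial part of the path,
$$
\int\sec^2\phi\,d\alpha=\tan\phi-\tan\phi_0+\int\sec^2\phi\,d\nu,\qquad
\int\sec\phi\tan\phi\,d\alpha\ge\sec\phi-\sec\phi_0 .
$$
Put $\eta=\varepsilon+0.016$. Using (4), $\phi_0<0.01$, $\nu<0.01$ and $0.0143\,c<0.016$, we obtain, everywhere on the path,
$$
|\tau-a\tan\phi|\le\eta,\qquad u\ge a(\sec\phi-1)-\eta. \tag{11}
$$

**Step 4: the third term of (10).** We have $\sec\phi-1=\tan\phi\tan\frac\phi2\ge\frac12\phi\tan\phi$. Also $a\le c\,\phi\cot\phi$, because $\phi\le\Phi$. So (9) and (11) give
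$$
B\tau+B'u\ge\tfrac23c\,(\phi\tau+u)\ge ca\,\phi\tan\phi-\tfrac23c\,(1+\phi)\eta\ge a^2\tan^2\phi-1.17\,\eta .
$$
Thus $V_\phi\ge c^2-a^2-1.17\,\eta$. From $\Phi\cot\Phi\le1-\Phi^2/3$ we get $c^2-a^2\ge c^2\Phi^2(\frac23-\frac19\Phi^2)\ge0.76\,\Phi^2$. Therefore
$$
\int V_\phi\,d\nu\ge\nu\,(0.76\,\Phi^2-1.17\,\eta). \tag{12}
$$

**Step 5: the last term of (10).** By Lemma 3.3 and (9), this term is at least
$$
-\tfrac23c\,\nu\sec\Phi\,\Bigl[\int\tau\,d\alpha+\tau_{\rm end}\tan\frac\Phi2\Bigr].
$$
We have $\int\tan\phi\,d\alpha\le\log\sec\Phi+\nu\tan\Phi$, as well as $a\nu\tan\Phi=c\,\Phi\nu<0.0064$ and $\tan\frac\Phi2<0.3$. By (11), the square bracket is at most
$$
a(\log\sec\Phi+\sec\Phi-1)+0.0064+0.89\,\eta .
$$
Next, $\frac23c\sec\Phi<0.88$, and
$$
\tfrac23ca\sec\Phi\,(\log\sec\Phi+\sec\Phi-1)
=\tfrac23c^2\frac{\Phi}{\sin\Phi}(\log\sec\Phi+\sec\Phi-1)\le0.96\,\Phi^2 .
$$
Indeed, the middle expression divided by $\Phi^2$ has nonnegative Taylor coefficients, and its value at $0.58$ is less than $0.955$. So the last term of (10) is at least
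$$
-\nu\,(0.96\,\Phi^2+0.006+0.79\,\eta). \tag{13}
$$

Finally, $0.2\,\Phi^2<0.068$. Combining (10), (12) and (13) gives
$$
S\ge\varepsilon^2+\nu\,(0.125-0.068-0.006-2\eta)=(\varepsilon-\nu)^2+\nu\,(0.019-\nu)\ge0 .\qquad∎
$$

### 3.6. Proof of (3)

*Sinks.* If one of the three main paths has $\Phi\ge0.77$, its value of $E$ is at least $M$ by Lemma 3.2, and the other two values are nonnegative by (7). Otherwise, since $T$ is increasing and affine, Lemma 3.4 gives
$$
E_1+E_2+E_3\ge T(\phi_1)+T(\phi_2)+T(\phi_3)=3T(\pi/6)=M .
$$

*Exits.* If $\Phi\ge0.77$, then $E\ge M\ge m\phi$ by Lemma 3.2.

If the source of the main path has $u\ge0.06$, it is an apex, so $\phi_0=0$. Also $e\ge2cu>m$ on the whole path. Then (7) gives $E\ge m\int d\alpha\ge m\phi$.

In the remaining case, $\tan\phi\le1$ on the path, so $du\le h\,d\alpha$, and $u$ runs through all of $[0.06,\frac12]$. For $0\le u\le\frac12$,
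$$
e-\tfrac32uh=\bigl(h-c-\tfrac34u\bigr)^2+\tfrac12cu-\tfrac9{16}u^2\ge0 .
$$
Hence $E\ge\int_{0.06}^{1/2}\frac32u\,du=0.1848>M\ge m\phi$.

This proves (3), and with it Theorem 3. ∎

## 4. The lower bounds

We attach discs one at a time, spending one pole on each. Building univalent functions by adding poles close to the boundary is an idea from the constructions of Nevanlinna domains by Mazalov and by Belov, Borichev and Fedorovskiy; see [2] and its references.

**Lemma 4.1.** *Let $R\in\mathcal{RU}_k$ be regular, and let $K=R(\overline{\mathbb D})$. Let $D^*$ be an open disc of radius $r^*$, disjoint from $K$, and let $p\in K\cap\partial D^*$. Let $D$ be the closed disc of radius $r<r^*$ internally tangent to $D^*$ at $p$. Then for small $\varepsilon>0$ there are regular $R_\varepsilon\in\mathcal{RU}_{k+1}$ such that, as $\varepsilon\to0$,*
$$
R_\varepsilon(\overline{\mathbb D})\to K\cup D\ \text{ in the Hausdorff metric},\qquad \liminf\ell(R_\varepsilon)\ge\ell(R)+r .
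$$

*Proof.* Apply a rigid motion of the image and a Möbius change of variable. We may then replace $R$ by a function $f$ on the closed upper half-plane $\overline{\mathbb H}$, including $\infty$, with
$$
p=0,\qquad f(x)=x+bx^2+O(x^3).
$$
The disc $D^*$ has centre $-ir^*$. Since it is disjoint from $K$, we have $\operatorname{Im}b\ge-1/(2r^*)$. With $\kappa=1/(2r)$, it follows that
$$
\kappa+\operatorname{Im}b>0 .
$$
The Möbius map $\chi(\xi)=1/(\xi+i\kappa)$ sends $\overline{\mathbb H}$ onto $D$, and $\chi(\infty)=0$. Put
$$
f_\varepsilon(x)=f(x)+\chi(x/\varepsilon)=f(x)+\frac{\varepsilon}{x+i\kappa\varepsilon}.
$$

For $x=x_\varepsilon\in\overline{\mathbb H}$ and $\varepsilon\to0$, the possible limits of the pair $(f(x),\chi(x/\varepsilon))$ are exactly the points of $(K\times\{0\})\cup(\{0\}\times D)$. This gives the Hausdorff convergence. Also $f_\varepsilon\to f$ away from $0$, and $f_\varepsilon(\varepsilon\xi)\to\chi(\xi)$ for bounded $\xi$. Lower semicontinuity of length on these two disjoint ranges gives the length bound.

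It remains to prove regularity. Suppose it fails along a sequence $\varepsilon\to0$. Then there are $x,y\in\overline{\mathbb H}$ with $f_\varepsilon(x)=f_\varepsilon(y)$, where either $x\ne y$, or $x=y$ is a critical point. Pass to a subsequence along which this common value tends to some $v\in K\cup D$. Recall that $K\cap D=\{0\}$.

If $v\in K\setminus\{0\}$, then $x$ and $y$ tend to $f^{-1}(v)\neq0$. For small $\varepsilon$, the function $f_\varepsilon$ is univalent in a fixed neighbourhood of that point, a contradiction. If $v\in D\setminus\{0\}$, the same argument applies to $f_\varepsilon(\varepsilon\xi)$.

So $v=0$, and $x,y\to0$. Put $X=x+i\kappa\varepsilon$, $Y=y+i\kappa\varepsilon$ and $s=|X|+|Y|$. Our assumption says that
$$
XY\Delta=\varepsilon,\qquad\text{where}\quad\Delta=\frac{f(x)-f(y)}{x-y},
$$
with $\Delta=f'(x)$ if $x=y$. Since $\Delta\to1$, we have $|XY|\sim\varepsilon$. Hence $\varepsilon=o(s)$ and $\Delta=1+b(X+Y)+o(s)$.

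The arguments of $X$ and $Y$ lie in $(0,\pi)$, and
$$
\sin\arg X+\sin\arg Y\ge\frac{\kappa\varepsilon}{|X|}+\frac{\kappa\varepsilon}{|Y|}=(\kappa+o(1))\,s .
$$
Because $XY\Delta>0$, along a subsequence either both arguments tend to $0$ or both tend to $\pi$.

In the first case $X+Y=s+o(s)$, and
$$
0=\arg X+\arg Y+\arg\Delta\ge(\kappa+\operatorname{Im}b+o(1))\,s>0 .
$$
In the second case $X+Y=-s+o(s)$, and
$$
0=(\pi-\arg X)+(\pi-\arg Y)-\arg\Delta\ge(\kappa+\operatorname{Im}b+o(1))\,s>0 .
$$
Both cases are impossible. ∎

**Lemma 4.2.** *Let $K_1,\dots,K_n$ be closed discs with radii $r_j$, disjoint interiors and connected union. For every $\eta>0$ there is a regular $R\in\mathcal{RU}_n$ such that $\ell(R)>\sum r_j-\eta$ and $R(\overline{\mathbb D})$ is within Hausdorff distance $\eta$ of $\bigcup K_j$.*

*Proof.* Order the discs so that each one after the first touches an earlier one, and use induction. For one disc, take an affine map.

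Suppose $R$ works for the first $k$ discs with a very small error. Let $D^*$ be the largest open disc concentric with $K_{k+1}$ and disjoint from $R(\overline{\mathbb D})$. Its radius differs from $r_{k+1}$ by at most that error. Apply Lemma 4.1 with $r$ slightly smaller than this radius. ∎

*Lower bound in Theorem 1.* The triangular lattice with spacing $2$ has one point per area $\sqrt{12}$. The disc $|z|\le s=\sqrt{n/\delta}$ has area $n\sqrt{12}$. By averaging, some translate of the lattice has at least $n$ points in this disc. Let $z_1,\dots,z_n$ be $n$ lattice points closest to $0$, in order of nondecreasing modulus.

Each $z_j$ with $j>1$ is a neighbour of an earlier point. Indeed, if $0$ is outside the closed Voronoi hexagon of $z_j$, then one of the six neighbours of $z_j$ is strictly closer to $0$. Otherwise the hexagons of $z_j$ and $z_1$ both contain $0$, so these two points are neighbours.

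The closed unit discs centred at the $z_j$ therefore have connected union, and they lie in $|z|\le s+1$. Lemma 4.2 and rescaling give
$$
L_n\ge\frac n{s+1}\ge\frac ns-\frac n{s^2}=\sqrt{\delta n}-\delta .\qquad∎
$$

*Lower bound in Theorem 2(b).* Fix a compact connected set $K\subset G$. Tile the plane by regular hexagons of area $|G|/n$. Their inradius is $r=(|G|/(n\sqrt{12}))^{1/2}$. For large $n$, the closed hexagons that meet $K$ lie in $G$, so their number is between $n|K|/|G|$ and $n$. Their inscribed discs have connected union. By Lemma 4.2, the supremum in Theorem 2(b) is at least
$$
\frac{|K|}{|G|}\,nr=\frac{|K|}{|G|}\bigl(n|G|/\sqrt{12}\bigr)^{1/2}.
$$
Now let $K$ exhaust $G$. ∎

## 5. The sharp constant in the area inequality

Baranov and Fedorovskiy [1] derived their upper bound from the following inequality, with $6\sqrt n$ in place of $\sqrt n$. A standard Hankel matrix argument removes the factor $6$, and Lemma 4.2 shows that the result is sharp.

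**Proposition 5.1.** *If $R$ is rational of degree at most $n$ and has no poles in $\overline{\mathbb D}$, then*
$$
\ell(R)\le\sqrt n\,\Bigl(\frac1\pi\int_{\mathbb D}|R'|^2\,dx\,dy\Bigr)^{1/2}.
$$
*For every $n$, the factor $\sqrt n$ is best possible, even for univalent $R$.*

*Proof.* Write $R=\sum a_kz^k$. By Kronecker's theorem, the Hankel matrix $(a_{j+k+1})_{j,k\ge0}$ has rank at most $n$. Its singular value decomposition gives
$$
R'(z)=\sum_{j,k\ge0}a_{j+k+1}z^{j+k}=\sum_{i=1}^ns_i\,f_i(z)g_i(z),
$$
where $s_i\ge0$, the $f_i$ and $g_i$ are unit vectors of $H^2$, and
$$
\sum_i s_i^2=\sum_kk|a_k|^2=\frac1\pi\int_{\mathbb D}|R'|^2\,dx\,dy .
$$
Therefore $\ell(R)\le\sum s_i\le(n\sum s_i^2)^{1/2}$.

For sharpness, apply Lemma 4.2 to a chain of $n$ unit discs. This gives univalent functions with $\ell(R)\ge n-o(1)$ and $|R(\mathbb D)|\le\pi n+o(1)$. ∎
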